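\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Lf}{\mathcal L_f}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\rem}{\medskip\noindent\textit{Remark.} }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Periodic energy for arbitrary Gaussian mixtures]{Second-Order Periodic Energy for Arbitrary Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

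\begin{abstract}
Hardin, Saff and Simanek defined the periodic energy of a mixture of Gaussians and found the leading term of its $N$-point minimum when the kernel is integrable. We determine the next term for positive mixtures, on every flat torus and in every dimension, with no assumption of homogeneity or regular growth. It is given by the ground state energy of the whole space at density $N$. We prove a companion result for all non-integrable kernels. If the Fourier transform of the potential decays at a rate between two powers, we obtain a remainder with a power saving. The remainder is of surface order when the smaller power exceeds one, however large the other is. An example in dimension eight shows that the resulting formula for bounded kernels can fail for a single Gaussian.
\end{abstract}

\maketitle

\section{Introduction}

Let $\V\subset\R^d$ be a lattice of co-volume $1$, with dual $\V^*$ and half-open fundamental parallelepiped $\Omega$. Hardin, Saff and Simanek \cite{HSS} use Ewald summation to periodize \emph{weak G-type potentials}. Up to a possibly infinite additive constant, these have the form $f(x)=\int e^{-t|x|^2}d\mu(t)$. We assume throughout that $\mu$ is a nonzero positive measure on $(0,\infty)$ and that $\int e^{-c(t+1/t)}d\mu(t)<\infty$ for all $c>0$. Every weak G-type potential with positive measure has this property, since its finiteness at two radii forces $\int_0^1t\,d\mu<\infty$. So does $t^{s/2-1}dt$ for every real $s$, and in general $f$ serves only as a name for $\mu$. Put
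\[
f_1(x):=\int_{[1,\infty)}e^{-t|x|^2}d\mu(t),\qquad
\hat f_2(\xi):=\int_{(0,1)}\Big(\frac\pi t\Big)^{d/2}e^{-\pi^2|\xi|^2/t}d\mu(t).
\]
The kernel and the minimal energy of \cite{HSS} are
\[
K_f(x):=\sum_{v\in\V}f_1(x+v)+\sum_{w\in\V^*\setminus\{0\}}\hat f_2(w)e^{2\pi iw\cdot x},\qquad
\E_f(N):=\min_{x_1,\dots,x_N}\sum_{j\ne k}K_f(x_j-x_k).
\]
For the whole torus, \cite[Theorems 2.1 and 2.2]{HSS} give
\begin{equation}\label{lead}
\lim_{N\to\infty}\frac{\E_f(N)}{N^2}=\Lf:=\int_{\R^d}f_1\in[0,\infty].
\end{equation}
If $\Lf<\infty$, we write $\hat f:=\hat f_1+\hat f_2$.

Refinements of (\ref{lead}) have concentrated on the Riesz potentials $|x|^{-s}$ and the logarithm. Hardin, Saff, Simanek and Su \cite{HSSS} proved that the next term is a constant times $N^{1+s/d}$ for $0<s<d$, and treated the logarithm as well. Lewin \cite[Theorem 40]{Lew} extended the range to $s>-1$. Related expansions for confined systems appear in \cite{SS,PS}, and Armstrong and Serfaty \cite{AS} obtained remainders of surface order in the Coulomb case. For smoother kernels the problem becomes one of cubature in Sobolev spaces; see \cite{BCC} for the order of the error. General mixtures were recently studied by Lee and Rose \cite{LR}. Under a moment condition, they find the thermodynamic limit of jellium at fixed density in dimensions where a lattice is universally optimal.

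Our aim is to refine (\ref{lead}) for all $\mu$ and all $d$. Without homogeneity, the potential seen at the interparticle distance changes with $N$, and the next term need not be a power of $N$. We describe it by a function that does not involve $\V$.

\medskip\noindent\textbf{Definition 1.} A \emph{periodic configuration} is a multiset $X=\{x_1,\dots,x_n\}+\Gamma$, where $\Gamma$ is any lattice. If its density is $\rho$, we set $\hat X(w):=n^{-1}\sum_je^{-2\pi iw\cdot x_j}$ and
\begin{equation}\label{gdef}
g_X(t):=\frac1n\sum_{j=1}^n\sum_{y\in X}e^{-t|x_j-y|^2}-\rho\Big(\frac\pi t\Big)^{d/2}
=\rho\Big(\frac\pi t\Big)^{d/2}\sum_{w\in\Gamma^*\setminus\{0\}}e^{-\pi^2|w|^2/t}|\hat X(w)|^2 .
\end{equation}
The two expressions agree by Poisson summation. They show that $g_X(t)\ge(1-\rho(\pi/t)^{d/2})_+$.

\medskip\noindent\textbf{Definition 2.} If $\Lf<\infty$, let $W_f(X):=\int(g_X-1_{[1,\infty)})\,d\mu$. The \emph{bulk energy} $e_f(\rho)$ is the infimum of $W_f$ over all periodic configurations of density $\rho$. If $\Lf=\infty$, let $e_f^+(\rho)$ be the corresponding infimum of $n^{-1}\sum_j\sum_{y\ne x_j}f_1(x_j-y)$.

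\medskip
Up to a factor $2$, $W_f$ is the jellium energy of \cite{LR}. Let $\sigma_f:=(K_f-f_1)(0)$, defined by continuity, be the self-energy of $\V$. If $\Lf<\infty$ and $X=\{x_1,\dots,x_N\}+\V$, then
\begin{equation}\label{EW}
\sum_{j\ne k}K_f(x_j-x_k)=\Lf N^2-\sigma_fN+NW_f(X).
\end{equation}

\begin{theorem}\label{main}
Let $d\ge1$.
\begin{itemize}
\item[I)] If $0<\Lf<\infty$, then as $N\to\infty$,
\[
\E_f(N)=\Lf N^2-\sigma_fN+(1+o(1))\,Ne_f(N).
\]
Moreover, $-e_f(N)\asymp\Theta(N):=\int_1^\infty\min\{1,N(\pi/t)^{d/2}\}\,d\mu(t)$ for large $N$.
\item[II)] If $\Lf=\infty$, then for every $\eta>0$ and all large $N$,
\[
Ne_f^+(N)\le\E_f(N)+\sigma_fN\le Ne_f^+((1+\eta)N).
\]
\end{itemize}
\end{theorem}

\rem If the kernel is integrable and unbounded, then $\Theta(N)\to\infty$. Hence $\E_f(N)-\Lf N^2\sim Ne_f(N)$, and the second term is the same on all tori of volume one. This covers borderline singularities and lacunary measures.

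\medskip
For bounded kernels, $e_f(N)\to-f_1(0)$, and the interesting term is smaller still. Our second result detects it and also gives a rate. Its hypothesis is that for some $0<\gamma\le M$ and $C_0\ge1$,
\begin{equation}\label{H}
C_0^{-1}\Big(\frac r{r'}\Big)^{M}\le\frac{\hat f(r')}{\hat f(r)}\le C_0\Big(\frac r{r'}\Big)^{\gamma},\qquad 1\le r\le r'.\tag{H}
\end{equation}
This holds for the Yukawa, Mat\'ern and logarithmic potentials and for the Riesz potentials with any $s<d$. It also allows the rate of decay to oscillate between $\gamma$ and $M$.

\begin{theorem}\label{rate}
Let $d\ge2$ and $\Lf<\infty$, and assume \eqref{H}. Let $0<\delta\le1$ and $\delta<\gamma$. Then for $N\ge N_0$,
\begin{equation}\label{rateeq}
0\le\E_f(N)-\Lf N^2+\sigma_fN-Ne_f(N)\le CN^{2-\delta/d}\hat f(N^{1/d}).
\end{equation}
Here $C$ and $N_0$ depend only on $\V,\gamma,M,C_0,\delta$ and an upper bound for $\hat f(w_0)/\hat f(1)$, where $w_0$ is a shortest nonzero vector of $\V^*$. If $K_f$ is bounded, then
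\begin{equation}\label{relative}
\E_f(N)-\Lf N^2+K_f(0)N=N\big(e_f(N)+f_1(0)\big)\big(1+O(N^{-\delta/d})\big).
\end{equation}
\end{theorem}

\rem For $\gamma>1$ the saving is $N^{-1/d}$, the ratio of surface to volume. Without the lower bound in \eqref{H}, formula (\ref{relative}) can fail even with an error $o(1)$ (Proposition \ref{gauss}). We do not claim that the exponent in (\ref{rateeq}) is optimal, and we do not treat the signed measures that \cite{HSS} allows.

\medskip
Theorem \ref{main} is proved in Section \ref{arb}. For Theorem \ref{rate}, we show in Section \ref{reg} that minimizers on large tori are uniformly distributed down to the interparticle scale. In Section \ref{glue} we transfer a piece of such a minimizer to $\R^d/\V$. Section \ref{ex} treats particular potentials, and Appendix A contains some routine kernel estimates.

\subsection{Notation}
We use $\hat\phi(\xi)=\int e^{-2\pi i\xi\cdot x}\phi(x)dx$ and write $b(D)$ for the Fourier multiplier with symbol $b$. Radial functions are also regarded as functions of the radius, and $\jb x:=(1+|x|^2)^{1/2}$. Lebesgue measure is denoted by $1$. In a sum over a multiset, the condition $y\ne x$ removes one copy of $x$. The letters $c,C$ denote positive constants that may change from line to line. Fix a smooth radial $\psi$ with $1_{\{|\xi|\le1\}}\le\psi\le1_{\{|\xi|<2\}}$, and put $P_r:=\psi(D/r)$.

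\section{Arbitrary Potentials}\label{arb}

We will use two elementary facts about minimal $k$-point energies $u(k)$. Passing to a random subset shows that $u(k)/(k(k-1))$ is nondecreasing. For a kernel of mean zero on a torus, adding a random point shows that $u(k)$ is nonincreasing. In that case
\begin{equation}\label{mono}
u(j)\ge\max\Big\{1,\frac{j(j-1)}{k(k-1)}\Big\}u(k),\qquad j\ge0,\ k\ge2 .
\end{equation}

Let $\Xi$ be a stationary point process of intensity one with locally finite second moments; multiple points are allowed. It has a spectral measure $\varsigma$, which is positive, uniformly bounded on unit balls, and satisfies $\Var\sum_{x\in\Xi}\phi(x)=\int|\hat\phi|^2d\varsigma$ (see \cite[Chapter 8]{DV}). Define $g_\Xi$ by the first expression in (\ref{gdef}), with an expectation per unit volume in place of the average over $j$. Then $g_\Xi(t)=\int(\pi/t)^{d/2}e^{-\pi^2|\xi|^2/t}d\varsigma(\xi)$. Put $\varpi(t):=\min\{1,(\pi/t)^{d/2}\}$. The main step toward Theorem \ref{main}(I) is the following approximation lemma.

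\begin{lemma}\label{per}
Suppose $0<\int\varpi\,d\mu<\infty$ and $I:=\int(g_\Xi-1)\,d\mu<\infty$. Then $\inf_X\int(g_X-1)\,d\mu\le I$, where $X$ runs over configurations of distinct points that have density one and period lattice $R\V$ for some integer $R$.
\end{lemma}

\begin{proof}
Split $\mu=\mu'+\mu''$ into its parts on $(0,t_1)$ and $[t_1,\infty)$, with $\mu'\ne0$, and let $f',f''$ be the corresponding potentials. Both $a:=\widehat{f'}$ and $f''$ are integrable. On $\R^d/R\V$, with $w$ running over $R^{-1}\V^*$, consider the mean zero kernel
\[
R^{-d}\sum_{w\ne0}a(w)e^{2\pi iw\cdot x}+\sum_{v\in R\V}f''(x+v)-R^{-d}\int f''.
\]
Let $E^0$ be its energy and $u(k)$ its minimal energy. Since $a$ is radially decreasing, $R^{-d}\sum_{w\ne0}a(w)\to f'(0)$. For configurations $X$ of $R^d$ points it follows that $R^{-d}E^0(X)=\int(g_X-1)\,d\mu+o(1)$, uniformly in $X$. In particular, $u(R^d)\ge-CR^d$.

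We first choose $R$. As $r^da(r)\to0$ when $r\to0$, there is a sequence of radii $r_0\to0$ with $r_0^da(r_0)\le r^da(r)$ for all $r\in[r_0,1]$. Let $R=\lfloor|w_0|/r_0\rfloor$, so that every $w\ne0$ has $|w|\ge r_0$. We claim that
\begin{equation}\label{temp}
a(w)\le a(\xi)\,(1+2|w-\xi|/r_0)^d,\qquad w\ne0,\ |\xi|\le1 .
\end{equation}
This is clear unless $|w|<|\xi|$. In that case write $|w|^2=\vartheta r_0^2+(1-\vartheta)|\xi|^2$. Since $a$ is log-convex as a function of $r^2$, we have $a(w)\le a(\xi)(|\xi|/r_0)^{d\vartheta}$. Also $(|\xi|/r_0)^\vartheta\le1+\vartheta(|\xi|-r_0)/r_0\le1+2(|\xi|-|w|)/r_0$, and the claim follows.

Next take $\chi\in C_c^\infty$ with $\chi\ge0$, $\sum_{v\in\V}\chi(\cdot+v)=1$ and $\int\chi^2=1-\eta$, where $\eta>0$ is small. Fix an integer $n$ so large that $n^{-d}\varsigma(\{0\})\le\eta$ and the diameter of $\operatorname{supp}\chi$ is less than half the minimal length in $n\V$. For each $q$ in a set of representatives of $\V/n\V$, take an independent copy of $\Xi$, and keep each of its points $x$ independently with probability $\chi(nx/R-q)$. Let $Y$ be the image of all the retained points in the torus, and let $S(w)=\sum_{y\in Y}e^{-2\pi iw\cdot y}$. Then $Y$ has intensity one, and
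\[
\Var S(w)=\eta R^d+R^{2d}\int\Pi(w-\xi)\,d\varsigma(\xi),\qquad \Pi(\xi):=n^{-d}|\hat\chi(R\xi/n)|^2 .
\]
In particular, $\Var(\#Y)\le(\eta+o(1))R^{2d}$. Parseval's identity gives $\sum_w\Pi(w-\xi)\le1$.

Let $a_R(\xi)=\sum_{w\ne0}a(w)\Pi(w-\xi)$. By (\ref{temp}), $a_R\le C_\eta a$ on the unit ball. For $\xi\ne0$ and $0<c<1$, we separate the terms with $|w-\xi|>c|\xi|$ and use $a(w)\le CR^d$ to get
\[
a_R(\xi)\le a((1-c)\xi)+C_{c,\eta}R^{-1}|\xi|^{-d-1}.
\]
Thus $a_R$ has a $\varsigma$-integrable majorant and $\limsup a_R\le a$ everywhere. By Fatou's lemma, the contribution of $f'$ to $R^{-d}\Ex E^0(Y)$ is at most
\[
\int a\,d\varsigma-(1-\eta)f'(0)+o(1)=\int(g_\Xi-1)\,d\mu'+\eta f'(0)+o(1).
\]
For $f''$, pairs from one copy contribute at most $\int(g_\Xi-1)\,d\mu''+\int f''+o(1)$, because their periodic images are at distance at least $cR$. Pairs from different copies contribute $\eta\int f''+o(1)$ by independence. The constant term of the kernel contributes at most $-\int f''+o(1)$. Hence $R^{-d}\Ex E^0(Y)\le I+C\eta+o(1)$, with $C$ independent of $\eta$.

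Now apply (\ref{mono}) with $j=\#Y$ and $k=R^d$, and take expectations. This gives $R^{-d}u(R^d)\le I+C\sqrt\eta+o(1)$. The kernel is continuous into $(-\infty,\infty]$, so the points of a minimizer can be made distinct at arbitrarily small cost.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(I)]
The lower bound for $g_X$ gives $e_f(N)\ge-\Theta(N)$. For the reverse bound, partition the torus into $N$ sets of equal volume and diameter $O(N^{-1/d})$, and place an independent uniform point in each. The expected energy is $\Lf N^2$ minus the sum, over these sets $q$, of the mean of $K_f(x-y)$ on $q\times q$. The mean of $e^{-t|x-y|^2}$ on $q\times q$ is at least $c\min\{1,Nt^{-d/2}\}$. So (\ref{EW}) gives $e_f(N)\le-c\,\Theta(N)+o(1)$.

Let $W_N$ be the minimum of $W_f$ over $\V$-periodic configurations of density $N$. Since $W_N\ge e_f(N)$, it remains to show that $W_N\le e_f(N)+o(\Theta(N))$. We may pass to subsequences in doing so. Put $L=N^{1/d}$ and $\mu_L(B)=\mu(L^2B\cap[1,\infty))/\Theta(N)$. Then $\int\varpi\,d\mu_L=1$, and we may assume that $\mu_L\to\mu_\infty$ vaguely on $(0,\infty)$. For $X$ of density one let $g_X^*:=g_X-1+\varpi\ge0$.

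Let $X$ be one of the configurations in Lemma \ref{per}. Then $g_X^*/\varpi$ is continuous and vanishes at $0$ and $\infty$. As in \cite{HSSS}, we tile the torus with it. If $L'=R\lfloor L/R\rfloor$, then $X/L'$ is $\V$-periodic and has $L'^d\le N$ points. The part of $W_f(X/L')$ that comes from $t<1$ tends to zero, and $L'/L\to1$. By (\ref{EW}) and the monotonicity of the minimal energy for $K_f-\Lf$,
\begin{equation}\label{up}
\limsup W_N/\Theta(N)\le-1+\int g_X^*\,d\mu_\infty .
\end{equation}
This completes the proof if $\mu_\infty=0$.

Otherwise, choose $X_L$ of density one with $-1+\int g_{X_L}^*d\mu_L\le e_f(N)/\Theta(N)+o(1)$. These integrals are bounded, and the mass of $\mu_L$ on some fixed compact interval is bounded below. Hence the uniformly random translates of $X_L$ have bounded local second moments. A subsequence converges in law to a stationary process $\Xi$, which has intensity one by uniform integrability. The Gaussian pair sum is jointly lower semicontinuous in $t$ and the process, so
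\[
-1+\int g_\Xi^*\,d\mu_\infty\le\liminf e_f(N)/\Theta(N).
\]
Apply Lemma \ref{per} to $\mu_\infty$ and $\Xi$, and compare with (\ref{up}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(II)]
The first inequality holds because $\hat f_2\ge0$. Since $g_X\ge0$, we have $e_f^+(N)\ge\int_1^\infty(N(\pi/t)^{d/2}-1)_+d\mu$, and so $e_f^+(N)/N\to\infty$.

Let $\rho=(1+\eta)N$ and $B=(1-\eps)\overline\Omega/n$. Let $u(k)$ be the minimal $f_1$-energy of $k$ points in $B$. The number $k$ of points that a random translate of a nearly optimal configuration of density $\rho$ has in $B$ satisfies $\Ex k=\bar k:=\rho|B|$ and $\Ex u(k)\le\bar k(e_f^+(\rho)+1)$. If $\Ex k^2>9\bar k^2$, then $u(\lceil\bar k\rceil)\le\Ex u(k)$, because $u(k)/k^2$ is nondecreasing. In that case we replace $k$ by the constant $\lceil\bar k\rceil$.

Take $n^d$ independent copies $k_i$ of $k$. If $n$ is large in terms of $\eps$, the Chebyshev and Markov inequalities provide an outcome with $\sum k_i\ge(1-\eps)n^d\bar k$ and $\sum u(k_i)\le(1+\eps)n^d\Ex u(k)$. For small $\eps$ we have $\sum k_i\geq N$. Place optimal $k_i$-point sets in the translates of $B$ by $n^{-1}\V$, and keep $N$ of the points at random. The translates are separated, so
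\[
\E_f(N)\le\frac{1+O(\eps)}{1+\eta}N(e_f^+(\rho)+1)+C_{\eps,n}N^2 .
\]
Taking $\eps$ small proves the second inequality.
\end{proof}

\section{Regularity of Minimal Configurations}\label{reg}

In this section and the next we assume the hypotheses of Theorem \ref{rate}. We may take $\gamma<2$. Call a lattice \emph{round} if, for some $n\ge2$, it has a basis matrix within $n/2$ of $n\,\mathrm{Id}$ in operator norm. Every lattice has a round sublattice. Fix a round lattice and a configuration that minimizes $\int_1^\infty(g_X-1)\,d\mu$ among those with this period and density $N$. No constant below depends on the round lattice.

For $\ell=2^J\ge1$, let $X$ and $\Gamma$ be this configuration and this lattice dilated by $\ell$. Put
\[
\T:=\R^d/\Gamma,\qquad\eps:=\ell^d/N,\qquad\lambda:=\eps\sum_{x\in X}\delta_x,\qquad\nu:=\lambda-1 .
\]
With $G_\tau(x):=(\pi\tau)^{-d/2}e^{-|x|^2/\tau}$, the potential at this scale is
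\[
k(x):=\frac{f_1(x/\ell)}{\ell^d\hat f_1(\ell)}=\int_{(0,\ell^2]}G_\tau(x)\,dm(\tau)
\]
for a finite positive measure $m$. We write $m(\tau):=m((0,\tau])$, $a:=\hat k$ and $A:=a(0)\ell^{-\gamma}$. Define
\[
\hat h:=a(1-\psi),\qquad k^\flat:=\int_{(0,1]}G_\tau\,dm,\qquad\kappa(x):=k^\flat(x)+\jb x^{-d-1}.
\]
For any periodic configuration whose points have mass $\eps$, let
\[
H(X):=\eps^2\sum_{x\in X/\Gamma}\sum_{y\ne x}h(x-y),\qquad T(X):=\max_{x\in X}\ \eps\sum_{y\ne x}\kappa(x-y),
\]
where $\Gamma$ is its period lattice. If $\lambda$ has mean one, let $V:=P_1(k*\nu)$ and $\mathcal I(X):=\int_\T V\,d\nu$. The quantity $\mathcal I(X)$ depends only on the Fourier coefficients of $\lambda$ with $|\xi|\le2$. The energy being minimized is
\begin{equation}\label{conv}
\int_1^\infty(g_{X/\ell}-1)\,d\mu=N\hat f_1(\ell)\,\frac{H(X)+\mathcal I(X)}{|\T|}+\mathrm{const},
\end{equation}
where the constant depends only on $f$, $N$ and $\ell$. The purpose of this section is to prove the following.

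\begin{theorem}\label{regthm}
For every $\eta>0$ there is $\eps_0>0$ such that, if $\ell\ge2$ and $\eps\le\eps_0$, the minimizer has these properties:
\begin{itemize}
\item[(i)] $|\nu(B)|\le\eta$ for every convex set $B$ of diameter at most $1$;
\item[(ii)] $T(X)\le C$;
\item[(iii)] $\U:=P_8(k*\nu)$ satisfies $|\U|\le\eta A$ and $|\U(x)-\U(y)|\le\eta\log(2+|x-y|)$.
\end{itemize}
\end{theorem}

The proof descends from large scales to small ones, as in \cite{ACO,AS}, but it does not use a screening construction. It requires three lemmas. For $0<\tau_0\le1$, let $k_1$ be the potential of $dm_1:=\min\{1,\tau/\tau_0\}^ddm$. Let $a_1:=\hat k_1$, $k_0:=k-k_1\ge0$ and $[\xi]:=|\xi|+1/\ell$. The first lemma is proved in Appendix A.

\begin{lemma}\label{ker}
The following hold uniformly in $\ell$ and $\tau_0$.
\begin{itemize}
\item[(a)] $\hat f_1\asymp\hat f$ on $[1,\infty)$, $m(1)\asymp1$, and $c(\tau'/\tau)^{\gamma/2}\le m(\tau')/m(\tau)\le C(\tau'/\tau)^{M/2}$ for $\tau\le\tau'\le\ell^2$.
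\item[(b)] $a\asymp m([\xi]^{-2})$ and $a_1\asymp a\cdot(1+\tau_0|\xi|^2)^{-d}$. Also $|\partial^\alpha a|\le C_\alpha[\xi]^{-|\alpha|}a$, and likewise for $a_1$.
\item[(c)] For $\vartheta\in\{\frac12,1\}$ and $r\ge1$, the kernels $\phi$ of $P_ra^{-\vartheta}(D)$ and $P_ra_1^{-\vartheta}(D)$ satisfy $|\nabla^j\phi|\le C_r\jb x^{-d-\vartheta\gamma-j}$ for $j=0,1$.
\item[(d)] $|h-k^\flat|\le C\jb x^{-d-1}$, and $|x|^j|\nabla^jh(z)|\le C\jb x^{-2d-2}\kappa(x)$ for $j\le2$, $x\ne0$ and $|z-x|\le|x|/2$.
\item[(e)] $\int k_0\le C\tau_0^{\gamma/2}$, $\ 0\le k^\flat-k_0\le C\tau_0^{-d/2}e^{-|x|^2}$, and $\sum_{v\in\Gamma}k_1(v)\le C\tau_0^{-d/2}A$.
\end{itemize}
\end{lemma}

If $\lambda\ge0$ and $\|P_8(\lambda-1)\|_\infty\le1$, then testing against a nonnegative band-limited function gives
\begin{equation}\label{mass}
\sup_z\lambda(B(z,1))\le C .
\end{equation}
Let $u$ be a periodic vector field with spectrum in $|\xi|\le4$, and let
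\[
u^*(x):=\sup_y\,(|u(y)|+|\nabla u(y)|)\jb{x-y}^{-d-1}.
\]
Since $u=P_4u$, we have $u^*\le C\jb\cdot^{-d-1}*|u|$. Under (\ref{mass}), this gives $\int_\T(u^*)^2d\lambda\le C\|u\|_2^2$. Write $X_u$ for the image of $X$ under $x\mapsto x+u(x)$, and put
\[
H_X'(u):=\eps^2\sum_{x\in X/\Gamma}\sum_{y\ne x}(u(x)-u(y))\cdot\nabla h(x-y),
\]
where coincident points contribute zero. If $\|\nabla u\|_\infty\le\frac12$, then Taylor's formula and Lemma \ref{ker}(d) give
\begin{equation}\label{taylor}
|H(X_u)-H(X)-H_X'(u)|\le C\,T(X)\|u\|_2^2 .
\end{equation}
For every smooth periodic field $u$, the minimizer satisfies
\begin{equation}\label{EL}
H_X'(u)=-2\int_\T u\cdot\nabla V\,d\lambda .
\end{equation}

The second lemma prescribes all the low Fourier coefficients exactly, which is why the size of $M$ will not matter. Moving points in order to cancel low frequencies is a familiar device in the construction of designs \cite{BRV} and of stealthy configurations \cite{Mar}.

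\begin{lemma}\label{corr}
There is $c_d\in(0,1)$ with the following property. Let $\lambda\ge0$ be a periodic measure and $F$ a periodic vector measure, with $\|P_8(\lambda-1)\|_\infty\le c_d$ and $\|P_2F\|_\infty\le c_d$. Then there is a periodic field $u$ with spectrum in $|\xi|\le4$ such that:
\begin{itemize}
\item[(a)] $\|\nabla u\|_\infty\le\frac12$, and $\|u\|_q\le2\|P_2F\|_q$ for $q=2,\infty$;
\item[(b)] the image of $\lambda$ under $x\mapsto x+u(x)$ has the same Fourier coefficients as $\lambda-\dv F$ for $|\xi|\le2$;
\item[(c)] $|\int u\cdot\mathbf B\,d\lambda-\int\mathbf B\cdot dF|\le C\|\mathbf B\|_\infty\|u\|_2^2$ for each periodic field $\mathbf B$ with spectrum in $|\xi|\le2$, the integrals being over one period.
\end{itemize}
\end{lemma}

\begin{proof}
Define the vector measure $J_u$ by $\int\mathbf B\cdot dJ_u=\int\!\int_0^1u(x)\cdot\mathbf B(x+tu(x))\,dt\,d\lambda(x)$. The image of $\lambda$ is then $\lambda-\dv J_u$. For $u$ with spectrum in $|\xi|\le4$,
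\[
\mathcal N(u):=P_2(J_u-u)=P_2\big(uP_8(\lambda-1)\big)+P_2(J_u-u\lambda).
\]
If $\phi$ is the kernel of $P_2$, the last term equals
\[
\int\!\!\int_0^1u(x)\,[\phi(\cdot-x-tu(x))-\phi(\cdot-x)]\,dt\,d\lambda(x).
\]
Hence, by (\ref{mass}), $\mathcal N$ has Lipschitz constant $Cc_d$ in the uniform norm on the ball $\|u\|_\infty\le2c_d$. The Cauchy--Schwarz inequality and the bound for $u^*$ show that $\|\mathcal N(u)\|_2\le Cc_d\|u\|_2$ there. For small $c_d$, the contraction principle gives a solution of $u=P_2F-\mathcal N(u)$. It satisfies (a), by these bounds and Bernstein's inequality. The equation says that $\hat J_u=\hat F$ for $|\xi|\le2$. This gives (b) and $\int\mathbf B\cdot dF=\int\mathbf B\cdot dJ_u$. Then (c) follows from $\|\nabla\mathbf B\|_\infty\le C\|\mathbf B\|_\infty$.
\end{proof}

Call $X$ \emph{balanced} if $\|P_8\nu\|_\infty\le c_0$, where $c_0\le c_d/2$ is a small constant fixed below. For $x\in X$, let $X^-$ and $\lambda^-$ be obtained by deleting $x$ and its translates by $\Gamma$.

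\begin{lemma}\label{exch}
If the minimizer is balanced and $\eps$ is small, then $T(X)\le C$. Moreover, for $x\in X$ and $y\notin X$,
\[
h*\lambda^-(x)+V(x)\le h*\lambda^-(y)+V(y)+C\eps\big[\kappa*\lambda(y)+\log(2+|x-y|)\big].
\]
\end{lemma}

\begin{proof}
We may suppose that $y$ is the point of $y+\Gamma$ nearest to $x$. Move $x$ to $y$, periodically, to obtain $X'$ and $\lambda'$. Send the mass $\eps$ along the broken line from $y$ through $z$ to $x$, average over $z\in B(x,|x-y|)$, and periodize. This gives a field $F$ with $\dv F=\lambda'-\lambda$. Before periodization it is supported in that ball and bounded by $C\eps(|\cdot-x|^{1-d}+|\cdot-y|^{1-d})$. The translates of the ball have bounded overlap, by roundness. Since $d\ge2$,
\[
\|P_2F\|_\infty\le C\eps,\qquad\|P_2F\|_2^2\le C\eps^2\log(2+|x-y|).
\]
Apply Lemma \ref{corr} to $\lambda'$ and $F$. Then $\mathcal I(X_u')=\mathcal I(X)$, and so $H(X)\le H(X_u')$.

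Let $B=T(X)+\|\nabla V\|_\infty$, which is finite. We apply (\ref{taylor}) to $X^-$, and estimate the pairs that involve $x$ or $y$ by Lemma \ref{ker}(d) and $\|\nabla u\|_\infty\le C\eps$. This gives
\[
H(X_u')\le H(X')+H_X'(u)+C\eps^2\big[\kappa*\lambda(y)+B\log(2+|x-y|)\big].
\]
Here $H(X')-H(X)=2\eps(h*\lambda^-(y)-h*\lambda^-(x))$. By (\ref{EL}) and Lemma \ref{corr}(c), $H_X'(u)$ equals $-2\int\nabla V\cdot dF=2\eps(V(y)-V(x))$, up to an error of the same form. We have proved the stated inequality with $B\log$ in place of $\log$.

It remains to bound $B$. We have $\nabla V=P_2(\lambda\nabla V)-P_2(\nabla V\,P_8\nu)$. Since $c_0$ is small, some $x\in X$ therefore has $|\nabla V(x)|\ge c\|\nabla V\|_\infty$. By Bernstein's inequality, $V\le V(x)-c\|\nabla V\|_\infty$ on a ball of radius $c$ inside $B(x,1)$. We average our inequality over $y$ in this ball, using $|h|\le C\kappa$, $\int\kappa\le C$ and $h*\lambda^-\ge k^\flat*\lambda^--C$. The result is $\|\nabla V\|_\infty\le C+C\eps B$. Averaging over $B(x,1)$ for arbitrary $x\in X$ gives $T(X)\le C+\|\nabla V\|_\infty+C\eps B$. Hence $B\le C$.
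\end{proof}

\begin{proof}[Proof of Theorem \ref{regthm}]
Suppose that $\eps$ is small and that either $\ell=1$ or $X$ is balanced. Take $\tau_0=\eps^{1/d}$ and $\theta=C_1\eps^{\gamma/(2d)}$, with $C_1$ large. We will show that
\begin{equation}\label{goal}
\|P_r\nu\|_\infty\le C_r\theta\qquad\text{for every }r\ge1 .
\end{equation}
The case $r=16$ implies that the configuration is balanced at scale $2\ell$. By induction, it is then balanced and satisfies (\ref{goal}) at every scale $\ell\ge2$ with $\eps\le\eps_0$.

\smallskip\noindent\underline{Step 1: an approximate equilibrium condition.}
Moving a single point shows that $k*\lambda^-(x)\le k*\lambda^-(y)$. If $\ell=1$, averaging over $y$ gives $k*\lambda^-(x)\le C$, while $k\ge c$ on $B(0,2)$ by Lemma \ref{ker}(a). So (\ref{mass}) holds in both cases. Let $U=k_1*\nu$. We claim that for $x\in X$ and $y\notin X$,
\begin{equation}\label{obst}
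U(x)\le U(y)+2k_0*\lambda(y)+\theta\min\{A,\log(2+|x-y|)\}.
\end{equation}
The bound with $A$ follows from the inequality just stated and Lemma \ref{ker}(e). If $\ell=1$, then $A\le C$, and nothing more is needed. If $X$ is balanced, the bound with the logarithm follows from Lemma \ref{exch}. Indeed, Lemma \ref{ker}(d,e) gives $\kappa*\lambda\le k_0*\lambda+C\tau_0^{-d/2}$ and
\[
h*\lambda^-+V=k_0*\lambda^-+U-\textstyle\int k_0+O(\eps\tau_0^{-d/2}).
\]

Since $a_1\ge0$, we have $\int_\T U\,d\lambda\ge0$. Together with the average of (\ref{obst}) over $y$, this gives $0\le\max_XU\le C\theta A$. Define the periodic functions
\[
\bar U(z):=\max\Big\{-\theta A,\ \sup_{x\in X}\big[U(x)-\theta\log(2+|x-z|)\big]\Big\},\qquad Z:=U-\bar U .
\]
Then $Z\le\theta$ on $X$, and $Z\ge-2k_0*\lambda$ off $X$. Furthermore,
\begin{equation}\label{Ubar}
|\bar U|\le C\theta A\le C\theta a_1(0),\qquad|\bar U(z)-\bar U(z')|\le\theta\log(1+|z-z'|).
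\end{equation}
For $R\ge1$ and $z\in\R^d$, let $p(x)=(1+|x-z|^2/R^2)^d$. The bounds on $Z$ imply
\begin{equation}\label{cacc}
\int p^{-2}Z\,d\nu+\int p^{-2}|Z|\,dx=\int p^{-2}Z\,d\lambda+2\int p^{-2}Z_-\,dx\le CR^d\theta .
\end{equation}
Let $I$ be the supremum over $z$ of $\int p^{-2}|Z|\,dx$. It is finite.

\smallskip\noindent\underline{Step 2: the bound $I\le C\theta$.}
If $\ell=1$, put $b=a_1$ and $\phi=0$. Otherwise put $b=a_1(1-\psi)+\psi$ and $\hat\phi=\psi-\psi/a_1$. In both cases $U=b(D)\nu+\phi*U$. By (\ref{Ubar}) and Lemma \ref{ker}(c),
\begin{equation}\label{Zeq}
Z=b(D)\nu+\phi*Z+O(\theta).
\end{equation}
The function $\phi*Z$ has spectrum in $|\xi|\le2$. In the balanced case, $|P_2(p^{-2}\nu)|\le C(c_0+1/R)p^{-2}$, by (\ref{mass}) and the slow variation of $p$. Consequently,
\begin{equation}\label{lowpart}
\Big|\int p^{-2}(\phi*Z)\,d\nu\Big|\le C(c_0+1/R)I,
\end{equation}
with $C$ independent of $c_0$ and $R$.

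We claim that $\int p^{-2}(b(D)\nu)\,d\nu\ge0$ for large $R$. The argument uses tempered weights, as in \cite[Section 10.1]{Hor}. By Lemma \ref{ker}(a,b), $b$ is integrable, $|\partial^\alpha b|\le C_\alpha b$, and $b(\xi+\zeta)\le C\jb\zeta^{M+2d}b(\xi)$. Let $\nu'=\nu/p$, a finite measure, and write $\|\nu'\|_b^2=\int b|\hat\nu'|^2$ and $q_\alpha=\partial^\alpha p/p$. Expanding the polynomial $p(y)$ about $x$ gives the finite sum
\[
\int p^{-2}(b(D)\nu)\,d\nu=\sum_\alpha\frac1{\alpha!}\iint(y-x)^\alpha\check b(x-y)\,q_\alpha(x)\,d\nu'(x)\,d\nu'(y).
\]
The term $\alpha=0$ is $\|\nu'\|_b^2$. Every other term is bounded in modulus by
\[
C\|\nu'\|_b\|q_\alpha\nu'\|_b\le C\|\nu'\|_b^2\int|\hat q_\alpha(\zeta)|\jb\zeta^{M+2d}d\zeta\le\frac CR\|\nu'\|_b^2 .
\]
The last step follows by scaling. For $R=1$, the function $q_\alpha$ is a symbol of order $-1$, so $\hat q_\alpha$ is $O(|\zeta|^{1-d})$ and decreases rapidly. This proves the claim.

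Combining the claim with (\ref{cacc})--(\ref{lowpart}), we get $I\le C(c_0+1/R)I+CR^d\theta$. We now fix $c_0$ small and $R$ large, and obtain $I\le C\theta$.

\smallskip\noindent\underline{Step 3: conclusion.}
We have shown that $\int_{B(z,1)}|Z|\le C\theta$ for all $z$. Since $P_r\nu=P_ra_1^{-1}(D)(Z+\bar U)$, Lemma \ref{ker}(c) and (\ref{Ubar}) give (\ref{goal}). For (i), enclose $1_B$ between two Lipschitz functions $\chi$ whose integrals differ by at most $\eta/3$. By (\ref{mass}), $\int\chi\,d\nu=\int\chi P_r\nu+O_\eta(1/r)$, and we take $r$ large and then $\eps_0$ small. Part (ii) is contained in Lemma \ref{exch}. Finally, $\U=P_8Z+P_8\bar U+k_0*P_8\nu=\bar U+O(\theta)$, which gives (iii).
\end{proof}

\section{Changing the Period}\label{glue}

\begin{proof}[Proof of Theorem \ref{rate}]
The lower bound in (\ref{rateeq}) follows from (\ref{EW}). For the upper bound, take a configuration of density $N$ whose energy $W_f$ is within $N^{1-\delta/d}\hat f(N^{1/d})$ of $e_f(N)$. Replace it by the minimizer of Section \ref{reg} for a round sublattice of its period lattice. For this minimizer, the quantity (\ref{conv}) is at most the original $W_f$.

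Fix a small $\eta$ and take $\eps_0\le\eta$ from Theorem \ref{regthm}. Let $\ell=2^J$ be maximal with $\eps\le\eps_0$, so that $\ell\asymp N^{1/d}$. In bounds that display a factor $\eta$, the constant is independent of $\eta$; other constants may depend on it. We will construct an $\ell\V$-periodic configuration $Y$, with $N$ points per period, such that
\begin{equation}\label{aim}
\frac{H(Y)+\mathcal I(Y)}{\ell^d}\le\frac{H(X)+\mathcal I(X)}{|\T|}+C\ell^{-\delta},\qquad
\sum_{w\in\V^*\setminus\{0\}}\hat f_2(w)|\hat Y(w/\ell)|^2\le C\hat f(\ell)\ell^{-\delta}.
\end{equation}
By (\ref{conv}) and (\ref{gdef}), these give $W_f(Y/\ell)\le e_f(N)+CN\hat f(\ell)\ell^{-\delta}$, which proves (\ref{rateeq}).

\smallskip\noindent\underline{Step 1: the target for the low frequencies.}
Let $\varphi=(P_4-P_{1/\ell})a^{1/2}(D)\nu$. Then $\int_\T\varphi P_1\varphi\le\mathcal I(X)$. By averaging over translations, we find a translate $Q$ of $\ell\Omega$ such that
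\begin{equation}\label{avg}
H_Q+\int_Q\varphi P_1\varphi\le\ell^d\,\frac{H(X)+\mathcal I(X)}{|\T|},\qquad H_Q:=\eps^2\sum_{x\in X\cap Q}\sum_{y\ne x}h(x-y).
\end{equation}
For $x\in Q$ put $\Delta(x)=1+\operatorname{dist}(x,\partial Q)$. Let $\tilde\varphi$ be the $\ell\V$-periodic extension of $\varphi|_Q$, and let $\mathcal K$ be the kernel of $P_8a^{-1/2}(D)$. Our target $\tilde\nu$ is $\mathcal K*\tilde\varphi$ minus its mean.

Write $\varphi=\sum_{i=-2}^{J-1}\varphi_i$, where $\varphi_i=(P_{2^{-i}}-P_{2^{-i-1}})a^{-1/2}(D)\U$. These multipliers annihilate constants, and they are $O(2^{-i\gamma/2})$ with the corresponding derivative bounds. By Theorem \ref{regthm}(iii), we have $\varphi_i=\dv\Phi_i$ with
\[
\|\varphi_i\|_\infty+2^{-i}\|\Phi_i\|_\infty\le C\eta(i+3)2^{-i\gamma/2}.
\]
In particular, $\|\varphi\|_\infty+\|\tilde\nu\|_\infty\le C\eta$. The divergence theorem gives
\begin{equation}\label{coef}
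\ell^{-d}\Big|\int_Q\varphi(x)\,e^{-2\pi iw\cdot x/\ell}dx\Big|\le C(1+|w|)\ell^{-\gamma/2}\log\ell .
\end{equation}
For $x\in Q$ we have
\[
\mathcal K*(\tilde\varphi-\varphi)(x)=\sum_i\sum_{v\in\ell\V\setminus\{0\}}\int_{Q+v}\mathcal K(x-y)\big(\varphi_i(y-v)-\varphi_i(y)\big)dy .
\]
By Lemma \ref{ker}(c), the $i$th term is at most $C\|\varphi_i\|_\infty\Delta^{-\gamma/2}$. Integrating by parts in each $Q+v$ shows that it is also at most $C\|\Phi_i\|_\infty\Delta^{-1-\gamma/2}$, since a hyperplane at distance $r$ from $x$ contributes $O(\jb r^{-1-\gamma/2})$ to the boundary integral of $|\mathcal K|$. We use the first bound when $2^i>\Delta$ and the second otherwise.

Now $\mathcal K*\varphi=P_4\nu-P_{1/\ell}\nu$, and $\|P_{1/\ell}\nu\|_\infty\le C\|\U\|_\infty/a(0)\le C\ell^{-\gamma}$. By (\ref{coef}), the mean of $\mathcal K*\tilde\varphi$ is $O(\ell^{-\gamma}\log\ell)$. Altogether,
\begin{equation}\label{tail}
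|\tilde\nu-P_4\nu|\le C\Delta^{-\gamma}\log(1+\Delta)\qquad\text{on }Q.
\end{equation}

\smallskip\noindent\underline{Step 2: the number of points.}
Let $\lambda_0$ be the $\ell\V$-periodic extension of the restriction of $\lambda$ to $\{x\in Q:\operatorname{dist}(x,\partial Q)>\eta\}$. By Theorem \ref{regthm}(i), $|\lambda_0(B)-|B||\le C\eta$ for convex $B$ of diameter at most $1$. A smooth function supported in a small cube is a superposition of indicators of boxes, so $\|P_r(\lambda_0-1)\|_\infty\le C\eta$ for $r=4,8$. Put $\beta=\tilde\nu-P_4(\lambda_0-1)$ and $\gamma_0=(\gamma-\delta)/3$. Then $|\beta|\le C\eta$, and $|\beta|\le C\Delta^{-\delta-2\gamma_0}$ on $Q$ by (\ref{tail}). Thus
\begin{equation}\label{beta}
\int_{Q\cap\{\Delta\ge r\}}|\beta|\le Cr^{-\gamma_0}\ell^{d-\delta},\qquad r\ge1 .
\end{equation}
Also, $\eps^{-1}\int_Q\beta=N-\eps^{-1}\lambda_0(Q)$ is an integer.

Subdivide $Q$ dyadically, so that the cells of generation $i$ are translates of $2^i\Omega$, for $0\le i\le J$. We round $\beta$ by systematic sampling \cite{Mad}. List the cells $q_1,q_2,\dots$ of generation $0$ so that each dyadic cell is a consecutive block. With $\zeta$ uniform in $[0,1)$ and $s_j=\eps^{-1}\int_{q_1\cup\dots\cup q_j}\beta$, set $n_{q_j}=\lfloor s_j+\zeta\rfloor-\lfloor s_{j-1}+\zeta\rfloor$. Extend $n_q$ additively to all dyadic cells, and let $r_q=\eps n_q-\int_q\beta$. Then
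\[
|r_q|<\eps,\qquad\Ex r_q=0,\qquad\eps\,\Ex|n_q|=\Big|\int_q\beta\Big|,\qquad r_Q=0 .
\]

Starting from $\lambda_0$, insert $n_q$ points in each cell $q$ of generation $0$, or delete $-n_q$ points from it if $n_q<0$. There are enough points to delete, since $\eps|n_q|\le C\eta$ and $\lambda_0(q)\ge\frac12$. By (\ref{mass}), each new point can be placed at distance at least $c$ from all the others. The resulting periodic configuration $X_1$, with measure $\lambda_1$, has exactly $N$ points per period. It satisfies $\|P_8(\lambda_1-1)\|_\infty\le C\eta$ and $T(X_1)\le C$. By (\ref{beta}), the quantity $\mathcal D:=\ell^{d-\delta}+\sum_j|n_{q_j}|$ has $\Ex\mathcal D\le C\ell^{d-\delta}$.

Let $e_q=1_q/|q|$, and let $q^+$ be the parent of $q$. On $Q$ we have the telescoping identity
\[
\lambda_1-\lambda_0-\beta=\sum_j\big[(\lambda_1-\lambda_0-\beta)1_{q_j}-r_{q_j}e_{q_j}\big]+\sum_{q\ne Q}r_q(e_q-e_{q^+}).
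\]
Each bracket has total mass zero. Transport along segments inside each cell writes the first sum as $\dv F'$, where $|F'|$ has mass at most $C\eta$ per cell and at most $C\mathcal D$ in all. For $q$ of generation $i$, dilating $q$ onto $q^+$ writes $e_q-e_{q^+}$ as the divergence of a nonrandom field that is supported in $q^+$ and bounded by $C2^{-i(d-1)}$. So the second sum is $\dv F''$, where $\Ex F''=0$ and, because $d\ge2$, $\|F''\|_\infty\le C\eta$.

In generation $i$, at most $C(\ell2^{-i})^{d-1}$ cells touch $\partial Q$. For the others we use $\Ex r_q^2\le2\int_q|\beta|$ and (\ref{beta}). This yields
\[
\big(\Ex\|F''\|_2^2\big)^{1/2}\le C\sum_{i\ge0}\Big[2^{i(2-d)}\big((\ell2^{-i})^{d-1}+2^{-i\gamma_0}\ell^{d-\delta}\big)\Big]^{1/2}\le C\ell^{(d-\delta)/2}.
\]
Let $F$ be the periodization of $F'+F''$. Since $\|P_2F'\|_2^2\le\|P_2F'\|_\infty\|P_2F'\|_1\le C\mathcal D$, we conclude that
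\[
\dv F=\lambda_1-\lambda_0-\beta,\qquad\|P_2F\|_\infty\le C\eta,\qquad\Ex\|P_2F\|_2^2\le C\ell^{d-\delta}.
\]

\smallskip\noindent\underline{Step 3: the low frequency energy.}
For small $\eta$, Lemma \ref{corr} applies to $\lambda_1$ and $F$. Let $u$ be the resulting field, and let $Y=(X_1)_u$. For $|\xi|\le2$, the Fourier coefficients of $Y$ are those of $\lambda_0+\beta$, and hence those of $1+\tilde\nu$. Since $\varphi$ is bounded,
\begin{equation}\label{IY}
\mathcal I(Y)\le\int_Q\tilde\varphi P_1\tilde\varphi\le\int_Q\varphi P_1\varphi+C\ell^{d-1}.
\end{equation}
For $0<|w|\le2\ell$, estimate (\ref{coef}) gives
\[
|\hat Y(w/\ell)|^2\le C(1+|w|)^2\,\frac{\hat f_1(\ell)}{\hat f_1(w)}\,\ell^{-\gamma}\log^2\ell .
\]
For larger $w$ we use $|\hat Y|\le1$. On $\V^*\setminus\{0\}$ we have $\hat f_2(w)\le C\hat f(1)e^{-\pi^2|w|^2}$ and $\hat f_1(w)\ge c\hat f(1)\jb w^{-M}$. The second estimate in (\ref{aim}) follows.

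\smallskip\noindent\underline{Step 4: the short range energy.}
Let $\chi\in C_c^\infty(Q)$ have bounded gradient and equal $1$ where $\Delta\ge2$. Let $v$ be the $\Gamma$-periodization of $\chi u$. Then $H_X'(v)$ is the sum of $\eps^2(\chi u(x)-\chi u(y))\cdot\nabla h(x-y)$ over all ordered pairs in $X$. We claim that
\[
H(X_1)=H_Q+O(\mathcal D),\qquad H_{X_1}'(u)=H_X'(v)+O(\mathcal D).
\]
Indeed, pairs of points that lie in $\{\Delta\ge2\}$ and belong to both configurations contribute equally to the two sides. There are $O(\mathcal D)$ other points in $Q$, and each contributes $O(1)$, by Lemma \ref{ker}(d) and the bounds on $T$. The pairs that join a given $x\in Q$ to points outside $Q$ contribute $O(\Delta(x)^{-2})$, and these terms sum to $O(\ell^{d-1})$.

Let $\mathbf B$ be obtained by applying $P_1$ to the $\ell\V$-periodic extension of $\nabla\U|_Q$. It is not random. It is bounded, by Theorem \ref{regthm}(iii) and the identity $\nabla\U=\nabla P_{16}\U$. Moreover, $|\mathbf B-\nabla V|\le C\Delta^{-2}$ on $Q$, because $V=P_1\U$. By (\ref{EL}) and Lemma \ref{corr}(c),
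\[
H_X'(v)=-2\int_Qu\cdot\mathbf B\,d\lambda_1+O(\mathcal D)=-2\int_Q\mathbf B\cdot F''\,dx+O(\mathcal D+\|u\|_2^2).
\]
The last integral has expectation zero. By (\ref{taylor}), $\Ex H(Y)\le H_Q+C\ell^{d-\delta}$. For a suitable $\zeta$, this bound together with (\ref{avg}) and (\ref{IY}) gives the first estimate in (\ref{aim}). This proves (\ref{rateeq}).

\smallskip
Finally, suppose that $K_f$ is bounded. Every configuration of density $N$ has $g_X(t)\ge\frac12\ge N(\pi/t)^{d/2}$ for $t\ge t_N:=\pi(2N)^{2/d}$. By Lemma \ref{ker}(a,b),
\[
e_f(N)+f_1(0)\ge N\int_{t_N}^\infty(\pi/t)^{d/2}d\mu\ge cN\hat f(N^{1/d}).
\]
Thus (\ref{relative}) follows from (\ref{rateeq}).
\end{proof}

\section{The Riesz, Regularly Varying, and Gaussian Potentials}\label{ex}

\subsection{The Riesz Potentials}
Let $d\mu=t^{s/2-1}dt$ with $-\infty<s<d$. Then $\hat f(r)$ is a multiple of $r^{s-d}$. For $s>0$, $K_f$ is $\Gamma(s/2)$ times the Riesz kernel of \cite{HSS}, and for $s=0$ it is their logarithmic kernel. Dilating configurations gives
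\[
e_f(\rho)=\rho^{s/d}e_f(1)-\int_1^{\rho^{2/d}}t^{s/2-1}dt .
\]
The theta function formula for the Epstein zeta function gives $\sigma_f=\Gamma(s/2)\zeta_\V(s)+2/s+\Lf$ for $s\ne0$, where the product is defined by continuity at negative even $s$. With $c_{s,d}:=e_f(1)-2/s$, Theorem \ref{rate} takes the following form.

\begin{corollary}
Let $d\ge2$, $-\infty<s<d-1$ and $s\ne0$. Then
\[
\E_f(N)=\frac{2\pi^{d/2}}{d-s}N(N-1)-\Gamma(\tfrac s2)\zeta_\V(s)N+c_{s,d}N^{1+s/d}+O\big(N^{1+(s-1)/d}\big).
\]
\end{corollary}

\rem If $\Lambda$ is the $E_8$ or the Leech lattice, then $g_X(t)\ge g_\Lambda(t)$ for all $t>0$ and all periodic $X$ of density one \cite[Theorem 1.4]{CKMRV}. In dimensions $8$ and $24$, the bulk energy in our theorems is therefore the explicit lattice sum $e_f(N)=W_f(N^{-1/d}\Lambda)$. The preprint \cite{OAI} gives the same inequality for the triangular lattice. None of our proofs depends on it.

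\subsection{Regularly Varying Potentials}
Here the bulk energy is governed by the Riesz constant.

\begin{corollary}
Let $d\ge2$ and $s<d$, and suppose that $\hat f(Lr)/\hat f(L)\to r^{s-d}$ as $L\to\infty$, for every $r>0$. Then there is a constant $b_{s,d}$, depending only on $s$ and $d$, such that
\[
\E_f(N)=\Lf N^2-\big(\sigma_f+\mu([1,N^{2/d}))\big)N+(b_{s,d}+o(1))N^2\hat f(N^{1/d}).
\]
\end{corollary}

\begin{proof}
Potter's bounds give \eqref{H}. The measure $\mu^L(B):=\mu(L^2B)/(L^d\hat f(L))$ has transform $\hat f(Lr)/\hat f(L)$, so for $L\ge1$ it satisfies \eqref{H} with the same constants. Let $\mu^\infty$ be the Riesz measure with transform $r^{s-d}$, and let $b(L)$ be the bulk energy of $\mu^L$ at density one. By dilation, $e_f(L^d)+\mu([1,L^2))=L^d\hat f(L)b(L)$. It therefore suffices to prove that $b(L)\to b(\infty)=:b_{s,d}$.

Let $b_n(L)$ be the same infimum restricted to $n\Z^d$-periodic configurations. Apply Theorem \ref{rate} to $\mu^{L/n}$, with $\V=\Z^d$ and $N=n^d$. For large $n$ and $n\le L\le\infty$, it gives $0\le b_n(L)-b(L)\le Cn^{-\delta}$. So we need only show that $b_n(L)\to b_n(\infty)$ for fixed $n$.

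The energy of $X$ is $\int g_X^*\,d\mu^L-\int_1^\infty\varpi\,d\mu^L$. By the continuity theorem for Laplace transforms in the variable $1/t$, the second term converges, and so does the first when $X$ has distinct points. This gives $\limsup b_n(L)\le b_n(\infty)$. For the reverse inequality, take a convergent subsequence of minimizers and apply Fatou's lemma to the nonnegative functions $g_X^*$.
\end{proof}

\subsection{The Gaussian Potential}
We finish by showing that (\ref{relative}) does not extend to all bounded kernels.

\begin{prop}\label{gauss}
Let $\V=\Z^8$ and $f(x)=e^{-t|x|^2}$, with $t>0$ sufficiently small. Then for infinitely many $N$, the left side of (\ref{relative}) exceeds $2N(e_f(N)+f_1(0))$.
\end{prop}

\begin{proof}
For an $N$-point configuration $X$, let $A_n=\sum_{|w|^2=n}|\hat X(w)|^2$ and $F_X(\beta)=\sum_{n\ge1}A_ne^{-\beta n}$. Put $\omega=2N^{1/4}$. By the theorem of \cite{CKMRV} quoted above, for every $\beta>0$,
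\[
F_X(\beta)\ge F_*(\beta):=\sum_{v\in E_8\setminus\{0\}}e^{-\beta\omega|v|^2/2}\ge240e^{-\beta\omega}.
\]
For fixed $\beta$ we have $F_*(\beta)\sim240e^{-\beta\omega}$ as $N\to\infty$. The ratio to be estimated is $\min_XF_X(\beta)/F_*(\beta)$, with $\beta=\pi^2/t$. Take $N$ large, with the fractional part of $\omega$ in $[\frac13,\frac23]$, and suppose that $F_X(\beta)\le2F_*(\beta)$. Then $\sum_{1\le n\le\omega/2}A_n\le1$.

Let $G(x)=e^{-\pi^2|x|^2}$, and let $\chi$ be an even Schwartz probability density with spectrum in the unit ball. Then $G\le C\,G*\chi$. Sum this inequality over the pairs of $N^{1/8}X$ and apply Poisson summation. We obtain $\sum_nA_ne^{-2n/\omega}\le C_1$, with $C_1$ absolute.

Every integer is at distance at least $\frac13$ from $\omega$. For a large absolute constant $\beta_1$, it follows that
\[
\sum_{n>\omega}A_ne^{-\beta_1n}\le C_1e^{3-\beta_1/3}e^{-\beta_1\omega}\le e^{-\beta_1\omega}.
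\]
Hence $\sum_{1\le n<\omega}A_ne^{-\beta_1n}\ge239e^{-\beta_1\omega}$, and so $F_X(\beta)\ge239e^{(\beta-\beta_1)/3}e^{-\beta\omega}$ for $\beta\ge\beta_1$. This contradicts our supposition if $\beta\ge\beta_1+3$.
\end{proof}

\section*{Appendix A: Kernel Estimates}

\begin{proof}[Proof of Lemma \ref{ker}]
(a) For $r\ge1$, we have $\hat f_2(r)\le e^{-\pi^2(r^2-1)}\hat f(1)$. By \eqref{H}, this is at most $\hat f(r)/2$ for $r\ge C$. Monotonicity then gives $\hat f_1\asymp\hat f$ on $[1,\infty)$. Also $\hat f_1(0)\le e^{\pi^2}\hat f_1(1)$. Thus $a$ satisfies \eqref{H} for $1/\ell\le r\le r'$, with a new constant, and $a(0)\asymp a(1/\ell)$. For $B\ge1$ we have
\[
m(r^{-2})\le e^{\pi^2}a(r),\qquad a(Br)\le m(r^{-2})+e^{-\pi^2(B^2-1)}a(r).
\]
Taking $B$ large gives $a(r)\asymp m(r^{-2})$ for $r\ge1/\ell$, which proves (a). Fix $B_0$ such that $m(\tau/B_0)\le m(\tau)/2$ for all $\tau\le\ell^2$.

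(b) The first assertion has just been proved. The choice of $B_0$ gives $m_1(\tau)\asymp\min\{1,\tau/\tau_0\}^dm(\tau)$. In particular, $m_1(2\tau)\le Cm_1(\tau)$, and summation over dyadic ranges of $\tau$ gives $a_1\asymp m_1([\xi]^{-2})$. The derivative bounds follow from
\[
|\partial^\alpha e^{-\pi^2\tau|\xi|^2}|\le C_\alpha[\xi]^{-|\alpha|}e^{-\pi^2\tau|\xi/2|^2},\qquad\tau\le\ell^2 .
\]

(c) Decompose the symbol into a piece on $|\xi|\le2/\ell$ and pieces on dyadic annuli. Since $1/a\le C_r[\xi]^\gamma$ on the support, the piece of radius $\varrho$ contributes at most $C_r\varrho^{d+\vartheta\gamma+j}\jb{\varrho x}^{-d-4}$. Summing over $\varrho$ proves (c). The same argument applies to $a_1$.

(d) The Fourier transform of $h-k^\flat$ is $(a-\widehat{k^\flat})(1-\psi)-\widehat{k^\flat}\psi$. By (a), it is bounded in the Schwartz class. So it remains to treat $k^\flat$. We have
\[
|x|^j|\nabla^jG_\tau(z)|\le C\tau^{-d/2}e^{-|x|^2/(5\tau)},
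\]
which suffices if $B_0|x|^2\ge1$. Otherwise, the range $|x|^2<\tau\le1$ contributes at most $Ck^\flat(x)$. The range $\tau\le|x|^2$ contributes at most
\[
C|x|^{-d}m(|x|^2)\le C|x|^{-d}m\big((|x|^2,B_0|x|^2]\big)\le Ck^\flat(x).
\]

(e) The first two bounds follow from (a) and the definition of $m_1$. The nonzero vectors of $\Gamma$ have length at least $\ell\ge\sqrt\tau$, so $\sum_{v\in\Gamma}G_\tau(v)\le C\tau^{-d/2}$. Since $m(4^i)\le C2^{i\gamma}A$ for $0\le i\le J$, and $\gamma<d$, we obtain
\[
\sum_{v\in\Gamma}k_1(v)\le C\tau_0^{-d/2}m(1)+C\sum_{i=1}^J2^{-id}m(4^i)\le C\tau_0^{-d/2}A.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACO} G. Alberti, R. Choksi and F. Otto, \emph{Uniform energy distribution for an isoperimetric problem with long-range interactions}, J. Amer. Math. Soc. 22 (2009).
\bibitem{AS} S. Armstrong and S. Serfaty, \emph{Local laws and rigidity for Coulomb gases at any temperature}, Ann. Probab. 49 (2021).
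\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, \emph{Optimal asymptotic bounds for spherical designs}, Ann. of Math. 178 (2013).
\bibitem{BCC} L. Brandolini, C. Choirat, L. Colzani, G. Gigante, R. Seri and G. Travaglini, \emph{Quadrature rules and distribution of points on manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 13 (2014).
\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska, \emph{Universal optimality of the $E_8$ and Leech lattices and interpolation formulas}, Ann. of Math. 196 (2022).
\bibitem{DV} D. J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol. I, 2nd ed., Springer, 2003.
\bibitem{HSS} D. P. Hardin, E. B. Saff and B. Simanek, \emph{Periodic discrete energy for long-range potentials}, J. Math. Phys. 55 (2014).
\bibitem{HSSS} D. P. Hardin, E. B. Saff, B. Simanek and Y. Su, \emph{Next order energy asymptotics for Riesz potentials on flat tori}, Int. Math. Res. Not. (2017); arXiv:1511.01552.
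\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.
\bibitem{LR} D. Lee and A. Rose, \emph{Universal optimality of renormalized jellium energies for completely monotone interactions}, arXiv:2612.24325.
\bibitem{Lew} M. Lewin, \emph{Coulomb and Riesz gases: the known and the unknown}, J. Math. Phys. 63 (2022); arXiv:2202.09240.
\bibitem{Mad} W. G. Madow, \emph{On the theory of systematic sampling, II}, Ann. Math. Statist. 20 (1949).
\bibitem{Mar} F. Martelli, \emph{Existence and uniqueness of nearest stealthy hyperuniform configurations from random initial conditions}, arXiv:2609.22365.
\bibitem{OAI} OpenAI, \emph{Universal optimality of the triangular lattice}, preprint, 2026, github.com/openai/math.
\bibitem{PS} M. Petrache and S. Serfaty, \emph{Next order asymptotics and renormalized energy for Riesz interactions}, J. Inst. Math. Jussieu 16 (2017).
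\bibitem{SS} E. Sandier and S. Serfaty, \emph{2D Coulomb gases and the renormalized energy}, Ann. Probab. 43 (2015).
\end{thebibliography}

\end{document}
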